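# Every numerical semigroup is the value semigroup of an end curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almirón, Moyano-Fernández and Olivares-Fernández proved that every complete intersection numerical semigroup is the value semigroup of an end curve on a splice quotient singularity. We remove the complete intersection hypothesis. Every numerical semigroup occurs, and the first homology of the link can be any sufficiently large cyclic group. The arithmetic input is that every numerical semigroup is a quotient of a free one. Neither the order of the homology nor the number of nodes can be bounded independently of the semigroup. We also show that $\langle32,34,39\rangle$ is not the semigroup of any weighted homogeneous surface singularity with rational homology sphere link. This answers the representability question arising from work of László and Némethi.

## 1. Introduction

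A *numerical semigroup* is a submonoid of $\mathbb N=\{0,1,\dots\}$ with finite complement. The elements of the complement are its *gaps*. A numerical semigroup $T$ is a *complete intersection* if $\mathbb C[T]$ is one. Its *quotient* by $d\ge1$ is
$$T/d=\{s\in\mathbb N: ds\in T\}.$$
*Free* semigroups are defined recursively: $\mathbb N$ is free, and $pT+b\mathbb N$ is free whenever $T$ is free, $0\ne b\in T$, and $p\ge1$ is coprime to $b$. Free semigroups are complete intersections.

Let $X$ be a normal complex surface singularity whose link has finite first homology $H$. Take a good resolution whose dual graph $\Gamma$ has at least two vertices. A *leaf* is a vertex of valency one, and a *node* is a vertex of valency at least three. Consider a smooth curve germ meeting the exceptional divisor transversally at a smooth point on a leaf component. Its image in $X$ is an *end curve* if it is the zero set of a function.

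By the End Curve Theorem [NW3], $X$ is a *splice quotient* exactly when it has a resolution in which every leaf has an end curve. An end curve on a splice quotient will always refer to such a resolution. Its *value semigroup* $S(C)$ is the set of orders of the nonzero elements of $\mathcal O_C$ on the normalization.

### Previous results

When $H=0$, Neumann and Wahl [NW2] showed that $S(C)$ is a complete intersection. The main theorem of Almirón, Moyano-Fernández and Olivares-Fernández [AMO] is the converse: every complete intersection semigroup occurs with $H=0$. They leave the realization problem for $H\neq0$ open.

For weighted homogeneous $X$ with finite $H$, László and Némethi [LN] studied the semigroup of degrees of homogeneous functions. Such semigroups are called *representable*. They are the value semigroups of generic orbits [BLN1]. Baja and László [BL] identified them with the quotients of flat semigroups, a special class of free semigroups. Baja, László and Nagy [BLN2] proved that finite intersections of proportionally modular semigroups are representable. Whether every numerical semigroup is representable is stated as open in [BLN1, BLN2]; see also [LN, §8].

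On the arithmetic side, every numerical semigroup is $T/d$ with $T$ *symmetric*. This is due to Rosales and García-Sánchez [RG] for $d=2$ and to Swanson [Sw] for all $d\geq 2$. Symmetry is a much weaker property than being a complete intersection.

### New results

**Theorem A.** *Let $S$ be any numerical semigroup. For every sufficiently large $d$ there is a splice quotient singularity $X$ with $H\cong\mathbb Z/d$ and an end curve $C\subset X$ with $S(C)=S$. Moreover, $C$ is isomorphic to the germ of the monomial curve $\operatorname{Spec}\mathbb C[S]$, and $S$ is also the semigroup of a divisorial valuation of $\mathcal O_X$.*

We deduce this from the next two theorems.

**Theorem B.** *Let $S$ be a numerical semigroup. For every sufficiently large $d$ there is a free numerical semigroup $T$ with $S=T/d$.*

In particular, every monomial curve is a cyclic quotient of a complete intersection monomial curve.

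**Theorem C.** *For $d\ge2$ and a numerical semigroup $S$, the following are equivalent.*

1. *$S=T/d$ for a complete intersection numerical semigroup $T$.*
2. *$S=S(C)$ for an end curve $C$ on a splice quotient such that $|H|=d$ and the knot of $C$ generates $H$.*

*In (2) one can choose $C$ isomorphic to the monomial curve of $S$.*

The same equivalence for $d=1$ is the theorem of [NW2] and [AMO].

Both large homology groups and graphs with many nodes are necessary in Theorem A.

**Theorem D.** *(a) If $\{0,m,m+1,\dots\}$ is the value semigroup of an end curve on a splice quotient with $|H|=d$, then $m\le(2+\log_2(dm))^d$.*

*(b) For every $h\geq1$ there is a numerical semigroup $S_h$ with the following property. If $S_h$ is the value semigroup of an end curve on a splice quotient, at a leaf $w$ of $\Gamma$, then some path from $w$ to another leaf contains more than $h$ nodes.*

By (a) and Theorem C, no single $d$ works for all $S$ in Theorem B, in contrast with the symmetric case.

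**Theorem E.** *The semigroup $\langle32,34,39\rangle$ is not representable.*

Three generators is the least possible, since two-generated semigroups are representable [BL].

## 2. Quotients of free semigroups

**Lemma 2.1.** *Let $T$ be a numerical semigroup, $0\neq b\in T$, and $p\ge1$ coprime to $b$. Put $T'=pT+b\mathbb N$. For $t\in\mathbb Z$ and $0\le s<p$, we have $pt+sb\in T'$ if and only if $t\in T$.*

*Proof.* Suppose $pt+sb=pt'+s'b$ with $t'\in T$ and $s'\ge0$. Then $s'=s+jp$ with $j\ge0$, so $t=t'+jb\in T$. The converse is clear. ∎

The lemma gives $\mathbb C[T']\cong\mathbb C[T][z]/(z^p-\tau^b)$, where $\mathbb C[T]\subset\mathbb C[\tau]$. This is why free semigroups are complete intersections.

A *Chvátal function* $\mathbb Z\to\mathbb R$ is a function obtained from the linear functions $\ell\mapsto r\ell$, $r\in\mathbb R$, by finitely many nonnegative linear combinations and applications of $\lfloor\cdot\rfloor$. Such functions vanish at $0$ and are superadditive.

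The next lemma is a form of the integer programming duality of Blair and Jeroslow [BJ]. We recall how it follows from Chvátal's theorem ([Ch]; [Sc, Chapter 23]): if a finite system of rational linear inequalities defines a bounded set without integer points, then $0\cdot x\le-1$ can be derived from it in finitely many steps. Each step takes a nonnegative combination $c\cdot x\le\delta$ of earlier inequalities, with $c$ integral, and replaces $\delta$ by $\lfloor\delta\rfloor$.

**Lemma 2.2.** *For each gap $g$ of $S=\langle a_1,\dots,a_k\rangle$ there is a Chvátal function $\psi_g$ with $\psi_g\ge0$ on $S$ and $\psi_g(g)<0$.*

*Proof.* Call an inequality $c\cdot x\le\delta$ *dominated* if some Chvátal function $\psi$ satisfies $c_i\le\psi(a_i)$ for all $i$ and $\psi(g)\le\delta$. The inequalities $a\cdot x\le g$, $-a\cdot x\le-g$ and $-x_i\le0$ are dominated, by $\psi(\ell)=\ell$, $-\ell$ and $0$ respectively. They define a polytope without integer points.

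Each step in Chvátal's theorem preserves domination: apply the same combination and floor to the dominating functions. Hence $0\cdot x\le-1$ is dominated by some $\psi_g$. Then $\psi_g(g)\le-1$ and $\psi_g(a_i)\ge0$ for all $i$. Superadditivity gives $\psi_g\ge0$ on $S$. ∎

To prove Theorem B, we interpret the floors in a Chvátal function as the carries in the digit expansion attached to a free semigroup.

### Proof of Theorem B

We first find one free semigroup $T$ and one $e\ge1$ with $S=T/e$. If $S=\mathbb N$, take $T=\mathbb N$ and $e=1$, and go to Step 4. Otherwise fix an integer $M$ larger than all gaps and all minimal generators of $S$.

**Step 1: a single function.** For each gap $g$ choose $K_g>\max_{1\le\ell\le M}|\psi_g(\ell)|$, and put
$$\psi=\sum_g\lfloor\psi_g/K_g\rfloor .$$
On $\{1,\dots,M\}$ each summand is $0$ or $-1$. So in this range, $\ell\in S$ if and only if $\psi(\ell)\ge0$.

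List the floors occurring in $\psi=\lfloor\psi\rfloor$, from the innermost outwards. This gives functions
$$y_j(\ell)=\Big\lfloor r_j\ell+\sum_{i<j}r_{ji}\,y_i(\ell)\Big\rfloor\qquad(1\le j\le n),$$
with $r_j\in\mathbb R$, $r_{ji}\ge0$ and $y_n=\psi$.

**Step 2: perturbation.** (A similar perturbation of Seifert invariants is used in [BL].) Increase every $r_j$ by a sufficiently small positive amount. By induction on $j$, the values $y_j(\ell)$ for $1\le\ell\le M$ are unchanged, and the arguments of the floors at these $\ell$ become nonintegral. These finitely many values are now stable under all small changes of the coefficients.

For a large prime $q$ we may therefore assume that
$$y_j(\ell)=\Big\lfloor\frac1q\Big(c_j\ell+\sum_{i<j}c_{ji}\,y_i(\ell)\Big)\Big\rfloor\qquad(1\le\ell\le M),\tag{2.1}$$
where $c_j\in\mathbb Z$ and the $c_{ji}$ are positive integers not divisible by $q$.

**Step 3: the free semigroup.** Define
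$$b_n=q^{n-1},\qquad q\,b_i=\sum_{j>i}c_{ji}\,b_j\quad(i=n-1,\dots,1).\tag{2.2}$$
By descending induction, $b_i$ is a positive integer of $q$-adic valuation exactly $i-1$. Indeed, in the sum the term with $j=i+1$ has valuation $i$, and all other terms have larger valuation.

Let $T_i$ be generated by the integers $b_j/q^{i-1}$ with $j\ge i$. Then $T_n=\mathbb N$ and
$$T_i=q\,T_{i+1}+(b_i/q^{i-1})\,\mathbb N .$$
The number $b_i/q^{i-1}$ is coprime to $q$, and it lies in $T_{i+1}$ by (2.2). Hence $T=T_1=\langle b_1,\dots,b_n\rangle$ is free. Repeated use of Lemma 2.1 shows that, for integers $s_j$ with $0\le s_1,\dots,s_{n-1}<q$,
$$\sum_js_jb_j\in T\iff s_n\ge0.\tag{2.3}$$

Put $e=\sum_jc_jb_j$. For $1\le\ell\le M$, set
$$s_j=c_j\ell+\sum_{i<j}c_{ji}y_i(\ell)-q\,y_j(\ell)\quad(j<n),\qquad s_n=c_n\ell+\sum_{i<n}c_{ni}y_i(\ell).$$
By (2.1), we have $0\le s_j<q$ for $j<n$, and $s_n\ge0$ if and only if $y_n(\ell)\ge0$. By (2.2), all the $y_i(\ell)$ cancel in $\sum s_jb_j$, so this sum equals $e\ell$. Thus (2.3) gives
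$$e\ell\in T\iff\ell\in S\qquad(1\le\ell\le M).$$
Taking $\ell$ to be a generator shows $e\ge0$, and taking a gap shows $e\ne0$. The semigroup $T/e$ contains the generators of $S$ and none of its gaps, so $T/e=S$.

**Step 4: all large $d$.** By Bertrand's postulate there are two distinct primes in $(\sqrt d,4\sqrt d]$. They cannot both divide $d$; let $p$ be one that does not. Put $b=d-pe$, which is coprime to $p$. For large $d$, the prime $p$ exceeds every gap of $S$, and $b$ is a positive element of $T$. Then $T'=pT+b\mathbb N$ is free, and
$$d\ell=p(e\ell)+\ell b .$$
If $\ell\in S$, this lies in $T'$. If $\ell$ is a gap, then $\ell<p$ and $e\ell\notin T$, so $d\ell\notin T'$ by Lemma 2.1. Hence $S=T'/d$. ∎

## 3. The value semigroup of an end curve

Fix a resolution $\widetilde X\to X$ with an end curve $C_i$ at every leaf $i$. Write $\widetilde C_i$ for the strict transform of $C_i$.

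Let $L$ be the lattice spanned by the exceptional curves $E_v$. Define rational cycles $E_v^*$ by $E_v^*\cdot E_u=-\delta_{uv}$. They span the dual lattice $L'$, and $H=L'/L$. The knot of $C_i$ has class $\pm[E_i^*]$. Let $m_v(Z)$ denote the coefficient of $E_v$ in a cycle $Z$. For a vector $\alpha$ indexed by leaves, put
$$D(\alpha)=\sum_i\alpha_iE_i^* .$$

We use three known facts.

**(F1)** [NW1, Theorem 7.2; NW3; O2]. The universal abelian cover $Y$ of $X$ is a complete intersection. It carries $H$-eigenfunctions $z_i$ whose divisors are the reduced preimages of the $C_i$. If $\alpha$ is a nonnegative integer vector with $D(\alpha)\in L$, then $z^\alpha\in\mathcal O_X$, and its divisor on $\widetilde X$ is $D(\alpha)+\sum\alpha_i\widetilde C_i$.

**(F2)** (The monomial condition; [NW1, §13; NW3; O2].) For each node $v$ and each component $\Gamma'$ of $\Gamma\setminus v$ there is a nonnegative integer vector $\mu$, supported on the leaves of $\Gamma$ lying in $\Gamma'$, such that $D(\mu)-E_v^*$ is an integral cycle supported on $\Gamma'$.

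**(F3)** ([Né, Lemma 4.3.1(1) of the arXiv version], credited there to Braun.) For $Z\in L$ and any vertex $v$, the space
$$H^0(\widetilde X,\mathcal O(-Z))/H^0(\widetilde X,\mathcal O(-Z-E_v))$$
is spanned by the monomials $z^\alpha$ with $D(\alpha)\in L$ and $D(\alpha)\ge Z$.

From now on, $w$ denotes a distinguished leaf and $I$ the set of the other leaves. The following consequence of these facts is implicit in [NW3].

**Lemma 3.1.** $S(C_w)=\{m_w(D(\alpha)):\alpha\in\mathbb N^I,\ D(\alpha)\in L\}$.

*Proof.* For such $\alpha$, the function $z^\alpha$ has order $m_w(D(\alpha))$ on $C_w$ by (F1). This proves one inclusion.

Conversely, let $f\in\mathcal O_X$ have finite order $s$ on $C_w$. Blowing up $\widetilde C_w\cap E_w$ replaces $w$ by a new leaf and keeps all the end curves. It replaces each $E_i^*$, $i\in I$, by its pullback, so it does not change the right-hand side. After finitely many such blowups, the strict transform of $\{f=0\}$ misses $E_w$. The exceptional part $Z$ of $\operatorname{div}f$ then satisfies $Z\cdot E_w=0$ and $m_w(Z)=s$.

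The class of $f$ in the quotient in (F3), with $v=w$, is nonzero. Hence some monomial $z^\alpha$ has nonzero class. This means that $D(\alpha)\in L$, $D(\alpha)\ge Z$ and $m_w(D(\alpha))=s$. The effective cycle $D(\alpha)-Z$ does not contain $E_w$, so
$$-\alpha_w=(D(\alpha)-Z)\cdot E_w\ge0 .$$
Thus $\alpha_w=0$. ∎

## 4. Realization

### Proof of Theorem C, (2) ⇒ (1)

Let $C=C_w$. By Cramer's rule, the numbers $\ell_i=d\,m_w(E_i^*)$, $i\in I$, are integers. They are positive; let $T$ be the monoid they generate.

Since $L'=L+\mathbb ZE_w^*$, a cycle $Z\in L'$ lies in $L$ if and only if $m_w(Z)=-Z\cdot E_w^*$ is an integer. Lemma 3.1 therefore gives $S=\{s:ds\in T\}$. As $S$ contains consecutive integers, $\gcd(\ell_i)$ divides $d$.

The map $Z\mapsto d\,m_w(Z)$ induces an injection, hence an isomorphism, $H\to\mathbb Z/d$. The classes $[E_i^*]$, $i\in I$, generate $H$ by [NW1, Proposition 5.1]. So $\gcd(\ell_i)$ is also coprime to $d$, and therefore equals $1$.

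By [NW1, Theorem 3.1], the splice diagram curve rooted at $w$ is a reduced complete intersection in $\mathbb C^I$, weighted homogeneous with weights $\ell_i$. It has $\gcd(\ell_i)$ components and meets the coordinate hyperplanes only at the origin. It is thus isomorphic to $\operatorname{Spec}\mathbb C[T]$, and $T$ is a complete intersection. ∎

For the other direction we start from the construction of [AMO], with a particular weight at the root. We include the argument because we need the last assertion of the following proposition.

**Proposition 4.1.** *Let $T\ne\mathbb N$ be a complete intersection numerical semigroup with minimal generators $a_i$, $i\in I$. There is a singularity $X_0$ of splice type with integral homology sphere link whose minimal good resolution has set of leaves $I\sqcup\{w\}$ and satisfies*
$$m_w(E_i^*)=a_i\quad(i\in I),\qquad m_w(E_w^*)=1 .$$

*Proof.* Recall the semigroup condition for a splice diagram. For a node $v$ and a leaf $x$, let $\ell'_{vx}$ be the product of the weights adjacent to, but not on, the path from $v$ to $x$, omitting those at $v$. The condition says that the weight at $v$ on each edge lies in the monoid generated by the $\ell'_{vx}$ with $x$ beyond that edge.

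By Delorme [De, Proposition 9], the minimal generating set of $T$ has the form $pA'\sqcup qA''$. Here $p,q\ge2$ are coprime, $A'$ and $A''$ minimally generate complete intersections $T'$ and $T''$, and $q\in T'$, $p\in T''$.

Build a weighted binary tree recursively. The tree of $\mathbb N$ is a single leaf. The tree of $T$ has a top node $v_0$ joined to the trees of $T'$ and $T''$, with weights $q$ and $p$ at $v_0$, respectively. Finally attach a leaf $w$ to $v_0$, with weight $pq+1$. The linking numbers of $w$ with the other leaves are the $a_i$. The semigroup condition holds at $v_0$ and on all edges pointing away from $w$.

It remains to choose the weight pointing towards $w$ at each node $v\ne v_0$. We do this in order of increasing distance from $w$. The relevant numbers $\ell'_{vx}$ involve only weights already chosen. They have greatest common divisor $1$. Indeed, given a prime, walk from $v$ to a leaf, starting towards $w$. At each node, at most one of the two outgoing weights is divisible by the prime; leave along that edge if there is one. The resulting $\ell'_{vx}$ is not divisible by the prime.

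Every sufficiently large weight therefore satisfies the semigroup condition. It also makes the determinant of the edge above $v$ positive. Choose such a weight coprime to the other two weights at $v$.

By [EN, Theorem 9.4] and [NW1, Theorem 7.2], the resulting diagram is the splice diagram of a splice type singularity $X_0$ with integral homology sphere link. The linking numbers give $m_w(E_i^*)=a_i$ and $m_{v_0}(E_w^*)=pq$.

In the minimal good resolution, the string from $v_0$ (excluded) to $w$ has determinant $pq+1$. Its self-intersections are at most $-2$. So the determinant $\omega$ of this string with $w$ removed satisfies $0<\omega<pq+1$. Solving the equations $E_w^*\cdot E_u=-\delta_{uw}$ on the string by Cramer's rule gives
$$m_w(E_w^*)=\frac{pq+\omega}{pq+1}.$$
This lies in $(0,2)$, and it is an integer because the graph is unimodular. Hence it equals $1$. ∎

### Proof of Theorem C, (1) ⇒ (2)

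If $T=\mathbb N$, replace it by $\langle d,d+1\rangle$, which has the same quotient by $d$. Take $X_0$ from Proposition 4.1, and write $x_j$ for its functions with divisors $E_j^*+\widetilde C_j$.

Blow up the intersection point of $\widetilde C_w$ with the exceptional divisor $d-1$ times in succession. Let $\Gamma_1$ be the resulting graph, $F$ the last exceptional curve, and $E_{w'}$ the unique exceptional curve meeting $F$. On this surface write $\operatorname{div}x_j=Z_j+\widetilde C_j$. By Proposition 4.1,
$$m_{w'}(Z_w)=d-1,\quad m_F(Z_w)=d,\qquad m_{w'}(Z_i)=m_F(Z_i)=a_i\quad(i\in I).\tag{4.1}$$

Let $\Gamma=\Gamma_1\setminus F$. It is connected and negative definite, so by Grauert's criterion its curves contract to a normal singularity $X$. The leaves of $\Gamma$ are $I\sqcup\{w'\}$. Let $C\subset X$ be the image of the germ of $F$ at $F\cap E_{w'}$.

**End curves.** This step follows Okuma's argument for subgraphs [O1, 2.15]. Near the curves of $\Gamma$, the nonexceptional part of $\operatorname{div}x_w$ is $dF$. That of $\operatorname{div}(x_i^d/x_w^{a_i})$ is $d\widetilde C_i$. By normality these functions belong to $\mathcal O_X$. So every leaf has an end curve, $X$ is a splice quotient, and $C$ is an end curve at $w'$.

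**Homology.** The graph $\Gamma_1$ is unimodular, and $Z_w$ is the dual cycle of $F$ in $\Gamma_1$. Cramer's rule gives $|H|=m_F(Z_w)=d$. The dual cycles in $\Gamma$ are
$$E_i^*=Z_i-\frac{a_i}d\,Z_w\quad(i\in I),\qquad E_{w'}^*=\frac1d\,Z_w-F .$$
Indeed, the right-hand sides are supported on $\Gamma$ by (4.1), and they have the required intersection numbers. Since $m_{w'}(E_{w'}^*)=(d-1)/d$, the class $[E_{w'}^*]$ has order $d$. So the knot of $C$ generates $H$.

**The semigroup.** For $\alpha\in\mathbb N^I$ put $t=\sum\alpha_ia_i$. Then
$$D(\alpha)=\sum\alpha_iZ_i-\frac td\,Z_w,\qquad m_{w'}(D(\alpha))=t-\frac td(d-1)=\frac td .$$
Thus $D(\alpha)$ is integral if and only if $d$ divides $t$. Lemma 3.1 gives $S(C)=T/d=S$.

**The analytic type.** Choose a coordinate $\tau$ on $F\cong\mathbb P^1$ with $\tau=0$ at $F\cap E_{w'}$ and $\tau=\infty$ at $F\cap\widetilde C_w$. For $s\in S$, write $ds=\sum\alpha_ia_i$ with $\alpha\in\mathbb N^I$.

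The function $x^\alpha/x_w^s$ has order zero along $F$, so it belongs to $\mathcal O_X$. Its restriction to $F$ has a pole of order $s$ at $\infty$, and no zero or pole outside $\{0,\infty\}$. It is therefore a nonzero multiple of $\tau^s$.

Hence $\mathcal O_C\subset\mathbb C\{\tau\}$ contains the local ring of the monomial curve of $S$. The two rings have the same value semigroup, and so the same finite codimension in $\mathbb C\{\tau\}$. They are equal. ∎

### Proof of Theorem A

Theorems B and C give everything except the divisorial statement. Take an integer $c$ larger than all gaps and minimal generators of $S$. Choose local coordinates $(x,y)$ on the resolution such that $\{y=0\}$ is the strict transform of $C$ and $\{x=0\}$ is the exceptional divisor.

The monomial valuation $\nu$ with $\nu(x)=1$ and $\nu(y)=c$ is divisorial. It satisfies $\min(\nu(f),c)=\min(\operatorname{ord}_Cf,c)$ for all $f\in\mathcal O_X$. Its semigroup therefore contains the generators of $S$ and none of the gaps, so it equals $S$. ∎

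**Example.** The nonsymmetric semigroup $\langle3,4,5\rangle$ equals $\langle3,5\rangle/2$. Here $X_0=\{x^3+y^5+z^{16}=0\}$. The graph of $X$ is obtained by changing the leaf of self-intersection $-16$ to $-17$.

## 5. Proof of Theorem D

### (a) The order of the homology

Let $C=C_w$ and $A=\mathcal O_Y/(z_w)$. By (F1), $A$ is a reduced one-dimensional complete intersection and $\mathcal O_C=A^H$. Let $n$ be the embedding dimension of $A$. Then $A$ is defined by $n-1$ equations of order at least two, so its multiplicity is at least $2^{n-1}$.

Choose $f\in\mathcal O_C$ of order $m$. Away from the origin, the preimage of $C$ is a $d$-sheeted cover of $C$. Hence $\dim_{\mathbb C} A/fA=dm$. This bounds the multiplicity from above, so $n\le1+\log_2(dm)$.

Choose $n$ eigenfunctions generating the maximal ideal of $A$. The maximal ideal of $A^H$ is generated by the nonconstant invariant monomials in them. Any $d$ characters of $H$ have a nonempty subsequence with trivial product, so the invariant monomials of degree at most $d$ suffice. There are at most $(n+1)^d$ of these.

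On the other hand, $\mathcal O_C=\mathbb C+\tau^m\mathbb C\{\tau\}$ has embedding dimension $m$. Thus $m\le(n+1)^d\le(2+\log_2(dm))^d$. ∎

### (b) The number of nodes

Root $\Gamma$ at $w$, and let $U$ be the set of children of nodes. For $u\in U$ with parent $v$, let $\mu_u\in\mathbb N^I$ be given by (F2) for the subtree starting at $u$. Put $Y_u=D(\mu_u)-E_v^*$. This is an integral cycle supported on that subtree, and $m_u(Y_u)=Y_u\cdot E_v=1$.

Call a family $(n_u)_{u\in U}$ *balanced* if its sum over the children of each node is zero.

**Lemma 5.1.** *A vector $\beta\in\mathbb Z^I$ satisfies $D(\beta)\in L$ and $m_w(D(\beta))=0$ if and only if $\beta=\sum n_u\mu_u$ for a balanced family of integers $(n_u)$.*

*Proof.* For a balanced family we have $D(\sum n_u\mu_u)=\sum n_uY_u$. This proves one direction.

Conversely, put $Z=D(\beta)$. We treat the vertices $v\notin I$ in order of increasing distance from $w$, modifying $\beta$ so that $Z$ vanishes at the children of $v$. When we reach $v$, the cycle $Z$ already vanishes at $v$ and at its parent, if there is one. Since $Z\cdot E_v=0$, the coefficients $n_u=m_u(Z)$ at the children of $v$ sum to zero.

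If $v$ has one child, nothing needs to be done. Otherwise $v$ is a node, and we subtract $\sum n_u\mu_u$ from $\beta$, summing over the children of $v$. This subtracts $\sum n_uY_u$ from $Z$. It clears the coefficients at the children of $v$ and changes only coefficients at descendants of $v$. At the end $Z=0$, so the remaining $\beta$ is zero. ∎

Below, "ball" means a closed ball for the $\ell^1$ norm on $\mathbb R^k$.

**Lemma 5.2.** *Let $\lambda$ be an affine function on $\mathbb R^k$ with integer coefficients, and let $\rho\ge0$. A ball with center $y$ and radius $2\rho+1$ contains a ball of radius $\rho$ on which $\lambda\le\lfloor\lambda(y)\rfloor$.*

*Proof.* If $\lambda$ is constant, its value is an integer and there is nothing to prove. Otherwise let $c\ge1$ be the largest absolute value of a linear coefficient. Move the center by $\rho+1$ along the corresponding axis, in the direction in which $\lambda$ decreases. On the ball of radius $\rho$ about the new center,
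$$\lambda\le\lambda(y)-c(\rho+1)+c\rho\le\lambda(y)-1. \qquad∎$$

**Construction of $S_h$.** We use a variant of a polytope of Chvátal, Cook and Hartmann [CCH]. Let $k=2^{h+1}$, and let $B\subset\mathbb R^k$ be the ball with center $(\frac12,\dots,\frac12)$ and radius $k/2-1=2^h-1$. Let $f=(f_1,\dots,f_r):\mathbb R^k\to\mathbb R^r$ be the affine map whose coordinates are
$$k+y_j,\quad k-y_j\quad(1\le j\le k),\qquad\sum_{j\in J}y_j+\sum_{j\notin J}(1-y_j)-1\quad(J\subset\{1,\dots,k\}).$$
These functions have integer coefficients, are nonnegative on $B$, and have constant sum.

Moreover $f(\mathbb R^k)\cap\mathbb N^r=\emptyset$. Indeed, if $f(y)$ is integral then so is $y$, and the coordinate indexed by $J=\{j:y_j\le0\}$ is negative.

Let $W$ be the space of $a\in\mathbb Q^r$ for which $a\cdot f$ is constant. It contains $(1,\dots,1)$. For each $x\in\mathbb N^r$, the equation $a\cdot x=a\cdot f(0)$ defines a proper subspace of $W$, because $x\notin f(\mathbb R^k)$.

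If all coordinates of $a$ lie in $(\frac12,2)$, this equation forces $\|x\|_1\le4\|f(0)\|_1$. So only finitely many of these subspaces meet this nonempty open subset of $W$. Choose $a$ in the subset and outside the subspaces, and rescale it to a primitive integer vector with positive entries. Put
$$S_h=\langle a_1,\dots,a_r\rangle,\qquad g=a\cdot f(0).$$
Then $a\cdot f(y)=g$ for all $y$, and $g\notin S_h$.

**The lower bound.** Suppose that $S(C_w)=S_h$ and that every path from $w$ to a leaf contains at most $h$ nodes. We show that $g\in S(C_w)$, which is a contradiction.

By Lemma 3.1, choose $\alpha^{(j)}\in\mathbb N^I$ with $D(\alpha^{(j)})\in L$ and $m_w(D(\alpha^{(j)}))=a_j$. Put
$$\alpha(y)=\sum_{j=1}^r f_j(y)\,\alpha^{(j)} .$$
Then $\alpha(y)\ge0$ for $y\in B$. For $y\in\mathbb Z^k$, the cycle $D(\alpha(y))$ is integral, with coefficient $g$ at $w$. Apply Lemma 5.1 to $\alpha(y)-\alpha(0)$ for each standard basis vector $y$. This gives
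$$\alpha(y)=\alpha(0)+\sum_{u\in U}\lambda_u(y)\,\mu_u ,$$
where $(\lambda_u)$ is a balanced family of linear forms with integer coefficients.

We assign a ball $B_v$ to each vertex, starting with $B_w=B$. The child of a vertex that is not a node inherits its parent's ball. Let $v$ be a node with $j$ nodes strictly above it, so $j\le h-1$. Inductively, $B_v$ has radius $2^{h-j}-1$; let $y_v$ be its center. For each child $u$ of $v$, Lemma 5.2 gives a ball $B_u\subset B_v$ of radius $2^{h-j-1}-1$ on which $\lambda_u\le\lfloor\lambda_u(y_v)\rfloor$.

The integers $\lfloor\lambda_u(y_v)\rfloor$, over the children of $v$, have sum at most zero. Increasing one of them if necessary, we obtain a balanced family of integers $(n_u)$ with $\lambda_u\le n_u$ on $B_u$ for every $u\in U$. Put
$$\bar\alpha=\alpha(0)+\sum_un_u\mu_u .$$
By Lemma 5.1, $D(\bar\alpha)\in L$ and $m_w(D(\bar\alpha))=g$.

Fix a leaf $i\in I$ and a point $y\in B_i$. The $i$-th coordinate of $\mu_u$ is nonnegative, and it vanishes unless $u$ lies on the path from $w$ to $i$. For $u$ on this path we have $y\in B_u$, so $\lambda_u(y)\le n_u$. Hence $\bar\alpha_i\ge\alpha_i(y)\ge0$.

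Thus $\bar\alpha\in\mathbb N^I$, and Lemma 3.1 gives $g\in S(C_w)$. ∎

## 6. Proof of Theorem E

By the Dolgachev–Pinkham–Demazure formula (see [LN, BL]), the representable semigroup with Seifert invariants $(-b_0;(\alpha_i,\omega_i)_i)$ is
$$\{\ell\in\mathbb N:N(\ell)\ge0\},\qquad N(\ell)=b_0\ell-\sum_i\Big\lceil\frac{\ell\omega_i}{\alpha_i}\Big\rceil .$$
The function $N$ is a sum of functions of the form $\ell\mapsto\lfloor\ell\theta\rfloor$, with $\theta=b_0$ and $\theta=-\omega_i/\alpha_i$.

**Lemma 6.1.** *For every real $\theta$,*
$$3\lfloor289\,\theta\rfloor\ \ge\ 7\lfloor39\,\theta\rfloor+9\lfloor34\,\theta\rfloor+9\lfloor32\,\theta\rfloor .$$

*Proof.* Let $x,y,z,\varphi$ be the fractional parts of $39\theta$, $34\theta$, $32\theta$, $289\theta$. Since $3\cdot289=7\cdot39+9\cdot34+9\cdot32$, the claim is that $7x+9y+9z\ge3\varphi$. Put
$$u_1=-x+4y+6z,\qquad u_2=5x-y+4z,\qquad u_3=3x+6y-z .$$
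Their sum is $7x+9y+9z$. Each of these linear forms takes the value $289$ at $(39,34,32)$, so $u_j=\varphi+k_j$ with $k_j\in\mathbb Z$. We must show that $k_1+k_2+k_3\ge0$.

Since $u_j>-1$, we always have $k_j\ge-1$. If $u_j\ge0$, then $k_j\ge0$. So we may assume that some $u_j$ is negative.

- If $u_1<0$, then $x>4y+6z$. Hence $u_3>0$ and $u_2-u_3=2x-7y+5z>0$.
- If $u_2<0$, then $y>5x+4z$. Hence $u_1>0$ and $u_3-u_1=4x+2y-7z>0$.
- If $u_3<0$, then $z>3x+6y$. Hence $u_2>0$ and $u_1-u_2=-6x+5y+2z>0$.

In each case the other two $k_j$ are distinct nonnegative integers, so the total is at least $-1+0+1=0$. ∎

Summing Lemma 6.1 over the terms of $N$ gives
$$3N(289)\ge7N(39)+9N(34)+9N(32).$$
So every representable semigroup containing $32$, $34$ and $39$ also contains $289$.

But $289\notin\langle32,34,39\rangle$. The coefficient of $39$ would have to be $1$, $3$, $5$ or $7$. Then one of $125$, $86$, $47$, $8$ would lie in
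$$\langle16,17\rangle=\mathbb N\cap\bigcup_{j\ge0}[16j,17j],$$
and none of them does. Hence $\langle32,34,39\rangle$ is not representable. ∎

## References

- **[AMO]** P. Almirón, J.-J. Moyano-Fernández, A. Olivares-Fernández, *Complete intersection semigroups and end curves on singularities of splice type*, arXiv:2611.14816.
- **[BJ]** C. E. Blair, R. G. Jeroslow, *The value function of an integer program*, Math. Programming 23 (1982), 237–273.
- **[BL]** Zs. Baja, T. László, *Flat semigroups and weighted homogeneous surface singularities*, arXiv:2302.14675.
- **[BLN1]** Zs. Baja, T. László, A. Némethi, *Delta invariant of $\mathbb Q$-Cartier curve germs and the genus of representable numerical semigroups*, arXiv:2511.03406.
- **[BLN2]** Zs. Baja, T. László, Zs. Nagy, *Representability of systems of proportionally modular numerical semigroups*, arXiv:2607.13619.
- **[CCH]** V. Chvátal, W. Cook, M. Hartmann, *On cutting-plane proofs in combinatorial optimization*, Linear Algebra Appl. 114/115 (1989), 455–499.
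- **[Ch]** V. Chvátal, *Edmonds polytopes and a hierarchy of combinatorial problems*, Discrete Math. 4 (1973), 305–337.
- **[De]** C. Delorme, *Sous-monoïdes d'intersection complète de $\mathbb N$*, Ann. Sci. École Norm. Sup. 9 (1976), 145–154.
- **[EN]** D. Eisenbud, W. Neumann, *Three-dimensional link theory and invariants of plane curve singularities*, Ann. of Math. Studies 110, Princeton, 1985.
- **[LN]** T. László, A. Némethi, *On the geometry of strongly flat semigroups and their generalizations*, arXiv:1809.06328.
- **[Né]** A. Némethi, *The cohomology of line bundles of splice-quotient singularities*, Adv. Math. 229 (2012), 2503–2524; arXiv:0810.4129.
- **[NW1]** W. D. Neumann, J. Wahl, *Complete intersection singularities of splice type as universal abelian covers*, Geom. Topol. 9 (2005), 699–755.
- **[NW2]** W. D. Neumann, J. Wahl, *Complex surface singularities with integral homology sphere links*, Geom. Topol. 9 (2005), 757–811.
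- **[NW3]** W. D. Neumann, J. Wahl, *The End Curve Theorem for normal complex surface singularities*, J. Eur. Math. Soc. 12 (2010), 471–503.
- **[O1]** T. Okuma, *The geometric genus of splice-quotient singularities*, Trans. Amer. Math. Soc. 360 (2008), 6643–6659.
- **[O2]** T. Okuma, *Another proof of the end curve theorem for normal surface singularities*, J. Math. Soc. Japan 62 (2010), 1–11.
- **[RG]** J. C. Rosales, P. A. García-Sánchez, *Every numerical semigroup is one half of a symmetric numerical semigroup*, Proc. Amer. Math. Soc. 136 (2008), 475–477.
- **[Sc]** A. Schrijver, *Theory of Linear and Integer Programming*, Wiley, 1986.
- **[Sw]** I. Swanson, *Every numerical semigroup is one over $d$ of infinitely many symmetric numerical semigroups*, in *Commutative Algebra and its Applications*, de Gruyter, 2009, 383–386.
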